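\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,booktabs,amsmath,amssymb,amsthm,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\lFEG}{\lambda_{\mathrm{FEG}}}
\newcommand{\RFEG}{R^2_{\mathrm{FEG}}}
\newcommand{\GM}{\mathrm{GMAE}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Exact Long-History Limit of Forecast-Error Growth\\
and Its Consequences for Wave-Forced Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The early logarithmic growth rate $\lFEG$ of the geometric mean absolute error (GMAE) of a $k$-nearest-neighbour (KNN) forecast was recently measured in a wave--current flume. The ranking 0~Hz $>$ 1~Hz $>$ 0.67~Hz $>$ 0.5~Hz was read as a frequency-selective reorganisation of instability. We determine what this statistic estimates when the embedding dimension $m$ is large and the library holds $e^{Rm}$ overlapping histories from one noisy record. For Gaussian signals and for a class of deterministic chaotic signals, we prove that the KNN forecast converges to the mean of $k$ independent draws from a Bayesian filter whose assumed noise variance is too large by a number $\theta(R)$. This gives the limit of the whole GMAE profile, in closed form for Gaussian signals. We then prove that a sufficiently strong additive wave acts only by dividing the library size by its period. For exponentially correlated Gaussian turbulence the slope increases strictly with $R$, so the reported ranking arises with identical turbulence in all four conditions. With two parameters matched to the no-wave record, the limit formula gives 3.9 and 3.7~s$^{-1}$ at 1 and 0.67~Hz, against the measured 4.11 and 3.39~s$^{-1}$. It does not account for the size of the reduction at 0.5~Hz. Finally, a phase-matched protocol removes the additive wave exactly and yields a test with a finite-sample level guarantee from one record per condition.
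\end{abstract}

\section{Introduction}
A velocity probe beneath surface waves records the orbital motion together with turbulence that the waves may have modified \cite{hussain,peruzzi}. A statistic that differs between forced and unforced records can be responding to either contribution. Baishya et al.\ \cite{source} analysed four acoustic Doppler velocimeter records with one KNN--GMAE protocol. They obtained $\lFEG=5.68$, 0.85, 3.39, and 4.11~s$^{-1}$ at 0, 0.5, 0.67, and 1~Hz, with the same ranking in seven parameter settings. They took this non-monotonic dependence as evidence of frequency-selective reorganisation. They also noted that peaks at the forcing frequency survived preprocessing, that measurement noise could matter, and that they had no significance test.

Measuring error growth with analogues goes back to Lorenz \cite{lorenz}. The KNN--GMAE slope was validated numerically on low-dimensional chaotic systems \cite{velichko,fegpro}, and analogue errors have been related to the local Jacobian when the analogues are close \cite{platzer}. Close analogues, however, require a library that is exponentially large in the dimension \cite{cecconi}, and stochastic signals can give spurious positive exponents \cite{dammig}. Recent wind-tunnel results show that the fitted growth rate falls as the analogues become poorer \cite{granero}.

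Classical KNN theory fixes $m$ and lets the library grow. The mean squared error then tends to $1+1/k$ times the optimum \cite{cover}. The flume analysis is far from this regime: it uses $m=30$ and about 7000 histories, so the logarithm of the library size is only $0.3m$. Kernel estimators with exponentially many independent samples have been studied through the random energy model \cite{zvp,biroli}. In particular, Zavatone-Veth and Pehlevan \cite{zvp} derived a pointwise shrinkage law for spherical data and left the corresponding prediction error as a conjecture. Information theory provides the exponential rate of approximate matches \cite{dk}, waiting-time laws for them \cite{crv}, and the exponentially tilted empirical distribution, or favourite type, of a matching codeword \cite{kz}. The idea that a matching tolerance acts as extra observation error is familiar from approximate Bayesian computation \cite{wilkinson}.

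These results do not determine a forecast-error profile. A forecast depends on the most recent coordinates of an analogue and on its continuation, which an average over all $m$ coordinates does not control. Histories from one record also overlap, and all test forecasts share one library. To our knowledge, no limit law for the forecast error has been proved in this setting.

The present study asks three questions. What does the profile converge to? What does a wave do to it when the turbulence is unchanged? How can a real change in the turbulence be detected from single records? Theorem~\ref{th:main} answers the first, Theorem~\ref{th:wave} and Corollary~\ref{cor:ou} the second, and Proposition~\ref{pr:test} the third.

\section{Materials and Methods}
\subsection{Signal model}
The record, sampled at interval $\Delta t$, is
\begin{equation}
x_t=s_t+u_t,\qquad u_t=v_t+\sigma\varepsilon_t,\qquad \sigma>0 .
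\end{equation}
Here $s$ is a deterministic periodic wave of any shape, $v$ represents the turbulence, and $\varepsilon$ is standard Gaussian white noise independent of $v$. A wave is \emph{passive} if the law of $u$ is the same as without it. We treat two classes of stationary $v$, each with some $\varrho<1$.
\begin{description}
\item[(G) Gaussian.] $v_t=\sum_{j\in\mathbb Z}F_j\xi_{t+j}$, where the $\xi_j$ are independent standard Gaussians and $|F_j|\le C\varrho^{|j|}$.
\item[(C) Chaotic.] $v_t=F((\xi_{t+j})_{j\in\mathbb Z})$, where the $\xi_j$ are independent and identically distributed on a finite alphabet, and $|F(\xi)-F(\xi')|\le C\varrho^{l}$ whenever $\xi_j=\xi'_j$ for $|j|<l$.
\end{description}
By symbolic coding, (C) includes H\"older observables of the baker's, skew-tent, Chebyshev, and fully chaotic logistic maps under their natural measures. Throughout, $C$ and $c$ are positive constants that do not depend on $m$, and $|\cdot|$ is the Euclidean norm.

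\subsection{KNN state representation and prediction protocol}
The history at time $t$ is $\mathbf x_t=(x_t,x_{t-d},\dots,x_{t-(m-1)d})$, and $\mathbf s_t,\bu_t,\bv_t$ are defined likewise. Training times are $1,\dots,N$ and test times are $N<t\le5N/3$.

Let $P$ divide $N$. In the \emph{stride-$P$ protocol}, the library for a test time $t$ consists of the $n=N/P$ training times congruent to $t$ modulo $P$. If $t_1,\dots,t_k$ are the library times whose histories are nearest to $\mathbf x_t$, the error at horizon $h\le h_*$ is
\begin{equation}\label{eq:err}
e_t(h)=\sum_{j=1}^k w_j\,(x_{t+h}-x_{t_j+h}),\qquad
w_j\propto|\mathbf x_t-\mathbf x_{t_j}|^{-1},\qquad \sum_jw_j=1 .
\end{equation}
The profile $g_m(h)=\ln\GM(h)$ is the mean of $\ln|e_t(h)|$ over the test times. Its least-squares slope over the first $\ell\ge2$ horizons is
\begin{equation}\label{eq:slope}
\lFEG=\frac1{\Delta t}\sum_{h=1}^{\ell-1}\frac{6h(\ell-h)}{\ell(\ell^2-1)}\,[g_m(h+1)-g_m(h)] .
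\end{equation}
Stride 1 is the protocol of \cite{source}, with exactly equal lag spacing, one common scale for all coordinates, and a prescribed $\ell$. If $s$ has period $P$, it cancels from every difference used by the stride-$P$ protocol.

The \emph{long-history limit} keeps $d,k,h_*$ and the law of $u$ fixed and takes
\begin{equation}\label{eq:limit}
m\to\infty,\qquad \frac{\ln n}{m}\to R\in(0,\infty),\qquad \ln N=O(m).
\end{equation}
The wave and the stride may depend on $m$.

\subsection{The inflated-noise filter}
Let $u'=v'+\sigma\varepsilon'$ be an independent copy of $u$. Put $q_i=u'_{-id}$, and call $\bq=(q_0,\dots,q_{m-1})$ the \emph{query}. The symbols $\Pp_q$ and $\E_q$ refer to $u$ with $u'$ held fixed. The continuation of history $t$ is $Y_t=(u_{t+1},\dots,u_{t+h_*})$. For $\theta>0$ set
\[
\beta=\frac1{2\theta},\qquad b=\frac{\beta}{1+2\beta\sigma^2}=\frac1{2(\sigma^2+\theta)},\qquad b_*=\frac1{2\sigma^2}.
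\]
Let $\Pi_{\theta,m}$ be the law of $Y_0$ after reweighting $\Pp_q$ by $e^{-b|\bv_0-\bq|^2}$. This is the Bayesian forecast of an observer who sees $\bq$ and believes the noise variance in that history to be $\sigma^2+\theta$. Define also
\[
\Phi_m(b)=\frac1m\ln\E_q\,e^{-b|\bv_0-\bq|^2},\qquad 0\le b\le b_* .
\]
In class (G) write $\gamma_j=\Cov(v_0,v_j)$ and $S(\omega)=\sigma^2+\sum_j\gamma_{jd}\,e^{\mathrm ij\omega}$. Let $\Gamma=(\gamma_{(i-j)d})_{i,j\ge0}$, a bounded operator on square-summable sequences, and let $\Gamma_m$ be its leading $m\times m$ block.

\begin{lemma}\label{le:free}
In both classes, $\Var\Phi_m(b)\le C/m$ and $\E\Phi_m(b)\to\Phi(b)$. The limit is convex and continuously differentiable, and $\rho=-\Phi'$ is positive. Moreover, $\Pi_{\theta,m}$ converges weakly, in probability, to a law $\Pi_\theta$ that depends on $(q_i)_{i\ge0}$.
\end{lemma}

\begin{proof}
Each $\Phi_m$ is convex, so any limit is convex.

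\emph{Class (G).} Gaussian integration gives
\[
m\Phi_m(b)=-\tfrac12\ln\det(I+2b\Gamma_m)-b\,\bq\cdot(I+2b\Gamma_m)^{-1}\bq .
\]
The quadratic form has variance $O(m)$. With $S_v=S-\sigma^2$, Szeg\H{o}'s eigenvalue distribution theorem gives
\begin{equation}\label{eq:phiG}
\Phi(b)=-\int_{-\pi}^{\pi}\Big[\tfrac12\ln(1+2bS_v)+\frac{bS}{1+2bS_v}\Big]\frac{d\omega}{2\pi},
\end{equation}
which is smooth with negative derivative. Let $X$ be a linear combination of $v_1,\dots,v_{h_*}$, and put
\begin{equation}\label{eq:ac}
\mathbf c=\Cov(\bv_0,X),\qquad \mathbf a=(\Gamma_m+(\sigma^2+\theta)I)^{-1}\mathbf c .
\end{equation}
After reweighting, $X$ is Gaussian with mean $\mathbf a\cdot\bq$ and variance $\Var X-\mathbf a\cdot\mathbf c$. Finite-section solutions for a bounded, strictly positive operator converge in norm. Hence $\mathbf a$ converges, and $\mathbf a\cdot\bq$ converges in mean square.

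\emph{Class (C).} For an integer interval $I$, consider Gibbs measures for $\xi$ with energy $bH_I$, where $H_I=\sum_{i\in I}(v_{-id}-q_i)^2$. Almost surely, the change in $H_I$ caused by altering finitely many symbols is a uniformly convergent series.

We use the standard bounded-boundary-energy argument for uniqueness \cite{georgii}. The conditional laws of the symbols in $[-l,l]$ under two boundary conditions differ by a factor at most $e^{bK_l}$, where
\[
K_l=C\sum_{i\in\mathbb Z}(1+|q_i|)\,\varrho^{||id|-l|}.
\]
Since $\E K_l\le C$, Fatou's lemma gives $\liminf_lK_l<\infty$ almost surely. Any two Gibbs measures are therefore mutually absolutely continuous. Distinct extremal Gibbs measures are mutually singular, so there is only one, with expectation $\langle\cdot\rangle_{I,b}$.

By compactness and uniqueness, this measure is weakly continuous in $b$ and under increasing limits of $I$. Taking $I=[0,m)$ gives $\Pi_\theta$. Stationarity and dominated convergence give
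\[
-\E\Phi_m'(b)=\frac1m\sum_{i=0}^{m-1}\E\langle(v_0-q_0)^2\rangle_{[-i,m-i),b}
\longrightarrow\E\langle(v_0-q_0)^2\rangle_{\mathbb Z,b}=:\rho(b).
\]
The function $\rho$ is continuous. It is positive because $v_0$ is bounded and $q_0$ is not. Integration from $b=0$ gives $\Phi$.

Finally, $m\Phi_m+b|\bq|^2$ is Lipschitz in each $q_i$ with constant $2b\sup|F|$. Resampling the $j$th symbol of $v'$ changes $q_i$ by at most $C\varrho^{|id+j|}$. The Efron--Stein inequality, applied to this function and to $|\bq|^2$, bounds both variances by $Cm$.
\end{proof}

Integrating out the noise shows that $m^{-1}\ln\E_qe^{-\beta|\bu_0-\bq|^2}$ converges to
\[
\Lambda(\beta)=-\tfrac12\ln(1+2\beta\sigma^2)+\Phi(b).
\]
Define
\begin{equation}\label{eq:rate}
D(\beta)=-\Lambda'(\beta)=\frac{\sigma^2}{1+2\beta\sigma^2}+\frac{\rho(b)}{(1+2\beta\sigma^2)^2},
\qquad \mathcal R(\beta)=-\beta D(\beta)-\Lambda(\beta).
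\end{equation}
This is the approximate-matching rate function of \cite{dk} in parametric form. The function $D$ is continuous and strictly decreasing, so $\mathcal R(\beta)=\int_0^\beta[D(\beta')-D(\beta)]\,d\beta'$ increases strictly from 0. It tends to infinity because $\beta D$ is bounded and $\Lambda\to-\infty$. Hence
\begin{equation}\label{eq:theta}
\mathcal R\big(1/(2\theta)\big)=R
\end{equation}
has a unique solution $\theta=\theta(R)$, which decreases strictly with $R$. From now on $\theta,\beta,b,D,\rho$ take the corresponding values.

\subsection{Selection and continuation of close analogues}
Call a query \emph{good} if $|\Phi_m-\E\Phi_m|\le m^{-1/8}$ on a grid of $\lceil m^{1/4}\rceil$ equally spaced points spanning $[0,b_*]$. By Chebyshev's inequality, a query is good with probability $1-O(m^{-1/2})$. Since $\Phi_m$ is monotone, it converges to $\Phi$ uniformly in $b$ and over good queries.

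Let $G_q$ be the distribution function of $|\bu_0-\bq|^2$ under $\Pp_q$. The \emph{level} of history $t$ is $U_t=nG_q(|\bu_t-\bq|^2)$, which is uniform on $[0,n]$. For $L\in[1/m,m]$, call $t$ a \emph{hit} if $U_t\le L$. Equivalently, $|\bu_t-\bq|^2\le mr$ for some $r=r(L,\bq)$.

For good queries and any $\beta'>0$, the G\"artner--Ellis theorem \cite{dz} gives $G_q(mD(\beta'))=e^{-m\mathcal R(\beta')+o(m)}$. Therefore $r\to D$, uniformly in $L$ and over good queries. Let $Q_t$ be $\Pp_q$ reweighted by $e^{-\beta|\bu_t-\bq|^2}$. The indicator of a hit is at most $e^{\beta(mr-|\bu_t-\bq|^2)}$, so for good queries and every event $A$,
\begin{equation}\label{eq:tilt}
\Pp_q(t\text{ is a hit},\,A)\le e^{-mR+o(m)}\,Q_t(A).
\end{equation}

\begin{lemma}\label{le:iso}
Let $\bq$ and $\tilde\bq$ be independent queries. Consider the event that both are good, that $t$ is a hit for $\bq$, and that $t'$ is a hit for $\tilde\bq$. For large $m$ its probability is at most $e^{-(R+c)m}$, uniformly in $t,t',L$. The same bound holds with $\tilde\bq=\bq$ if $t'\ne t$.
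\end{lemma}

\begin{proof}
Let $y$ be the sequence equal to $q_i-v_{t-id}$ at time $t-id$, $0\le i<m$, and zero elsewhere. Define $\tilde y$ in the same way from $t'$ and $\tilde\bq$.

On the times of history $t$, the difference $y-\tilde y$ is an affine function of $\bq$. Its matrix is triangular with unit diagonal: it is the identity, or the identity minus a non-trivial shift. Conditionally on everything except the noise in $\bq$, this $m$-vector has density at most $(2\pi\sigma^2)^{-m/2}$. A ball of radius $\sqrt{c_1m}$ has volume at most $(2\pi ec_1)^{m/2}$. Hence, for small enough $c_1$,
\[
\Pp(|y-\tilde y|^2<c_1m)\le(ec_1/\sigma^2)^{m/2}\le e^{-(R+1)m}.
\]

Under $Q_t$ and given $v$, the sequence $\sigma\varepsilon$ is Gaussian with mean $\kappa y$, where $\kappa=2b\sigma^2$, and with covariance at most $\sigma^2I$. The half-space
\[
A=\{(\sigma\varepsilon-\tfrac\kappa2(y+\tilde y))\cdot(y-\tilde y)\le0\}
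\]
thus has conditional probability at most $\exp(-\kappa^2|y-\tilde y|^2/8\sigma^2)$. Its complement obeys the same bound under the reweighting that belongs to $t'$ and $\tilde\bq$. On $\{|y-\tilde y|^2\ge c_1m\}$, apply \eqref{eq:tilt} to the first hit on $A$ and to the second hit on its complement. The total is at most $2\exp(-mR-\kappa^2c_1m/8\sigma^2+o(m))$.
\end{proof}

\begin{lemma}\label{le:edge}
For fixed $L$, the law of $Y_0$ given the query and $U_0\le L$ converges weakly, in probability, to $\Pi_\theta$. Also, $\E\,\E_q(|Y_0|\mid U_0\le L)\le C$ uniformly in $m$ and $L$.
\end{lemma}

\begin{proof}
The noise in $Y_0$ is independent of $v$ and of the hit, so it suffices to study $v$. Put $\bz=\bv_0-\bq$. The conditional law $\mu$ of $v$ has density proportional to $f(|\bz|^2)$, where $f$ is the non-central chi-squared probability
\[
f(w)=\sum_{j\ge0}e^{-b_*w}\frac{(b_*w)^j}{j!}\,\Pp(\sigma^2\chi^2_{m+2j}\le mr).
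\]
The function $f$ decreases and $e^{b_*w}f(w)$ increases, so $b_m(w)=-f'(w)/f(w)$ lies in $[0,b_*]$. As a function of $\bz$, $f(|\bz|^2)$ is the convolution of a Gaussian density with the indicator of a ball. It is therefore log-concave, by Pr\'ekopa's theorem.

\emph{Local form of $f$.} Take good queries. The concave functions $\alpha\mapsto m^{-1}\ln f(m\alpha^2)$ converge, by Cram\'er's theorem for the variables $(\alpha+\sigma\varepsilon_i)^2$, to
\[
\inf_{\beta'\ge0}\Big[\beta'D-\tfrac12\ln(1+2\beta'\sigma^2)-\frac{\beta'\alpha^2}{1+2\beta'\sigma^2}\Big].
\]
At $\alpha=\sqrt\rho$ the unique minimiser is $\beta'=\beta$, by \eqref{eq:rate}. The limit is thus differentiable there, with derivative $-2b\sqrt\rho$. Derivatives of concave functions converge near such a point, and $\rho>0$, so
\begin{equation}\label{eq:bm}
b_m(w_m)\to b\quad\text{whenever}\quad w_m/m\to\rho .
\end{equation}
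Under $Q_0$ the law of $v$ is reweighted by $e^{-b|\bz|^2}$. Differentiability of $\Phi$ and Chernoff's bound make any fixed deviation of $|\bz|^2/m$ from $\rho$ exponentially unlikely under $Q_0$. Dividing \eqref{eq:tilt} by $L/n$ shows that $|\bz|^2/m\to\rho$ in $\mu$-probability.

\emph{Class (C).} Regard $\mu$ as a law for $\xi$. Alter a fixed finite set of symbols. The resulting change $\delta_m(\xi)$ in $|\bz|^2$ converges uniformly to the bounded continuous change $\delta(\xi)$ in $H_{[0,\infty)}$. By \eqref{eq:bm}, the ratio $f(|\bz|^2+\delta_m)/f(|\bz|^2)$ is bounded and differs from $e^{-b\delta}$ by $o(1)$ in $\mu$-probability. Every weak limit of $\mu$ is therefore a Gibbs measure for $bH_{[0,\infty)}$, and that measure is unique. This proves convergence along any subsequence on which the queries are almost surely eventually good. Every subsequence contains such a subsequence, so convergence holds in probability. The moment bound holds because $v$ is bounded.

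\emph{Class (G).} Take $X,\mathbf c,\mathbf a$ as in \eqref{eq:ac}, and abbreviate $b_m=b_m(|\bz|^2)$. For a linear functional $W$ of $v$ and a smooth $\psi$ with $\psi,\psi'$ bounded, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E_\mu[W\psi(X)]=\Cov(W,X)\,\E_\mu\psi'(X)-2\,\E_\mu\big[b_m\psi(X)\Cov(\bv_0,W)\cdot\bz\big].
\end{equation}
Covariances without a subscript refer to the original law. Taking $\psi=1$, with $W$ ranging over the coordinates of $\bv_0$, gives
\[
(I+2\bar b\,\Gamma_m)\,\E_\mu\bz=-\bq-2\Gamma_m\Cov_\mu(b_m,\bv_0),\qquad \bar b=\E_\mu b_m .
\]
A log-concave reweighting of a Gaussian law does not increase the variance of any linear functional \cite{bl}. Hence $|\Cov_\mu(b_m,\bv_0)|\le C$, and for any deterministic unit vector $\mathbf e$,
\[
\|\mathbf e\cdot\bz\|_{L^2(\mu)}\le C+\sup_{0\le b'\le b_*}|\mathbf e\cdot(I+2b'\Gamma_m)^{-1}\bq| .
\]
The supremum is at most $|\mathbf e\cdot\bq|+2\int_0^{b_*}|\mathbf e\cdot\Gamma_m(I+2b'\Gamma_m)^{-2}\bq|\,db'$, which has bounded mean. Thus
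\begin{equation}\label{eq:tight}
\E\,\|\mathbf e\cdot\bz\|_{L^2(\mu)}\le C .
\end{equation}
Since $\E_\mu X=-2\E_\mu[b_m\,\mathbf c\cdot\bz]$ and $\Var_\mu X\le\Var X$, the moment bound follows.

Now take $W=X-\mathbf a\cdot\bv_0$, for which $\Cov(\bv_0,W)=\mathbf a/2b$. With $\varsigma^2=\Var X-\mathbf a\cdot\mathbf c$, equation \eqref{eq:ibp} becomes
\[
\E_\mu[(X-\mathbf a\cdot\bq)\psi(X)]-\varsigma^2\,\E_\mu\psi'(X)
=\E_\mu[(1-b_m/b)\,\psi(X)\,\mathbf a\cdot\bz].
\]
By \eqref{eq:bm}, \eqref{eq:tight}, and the Cauchy--Schwarz inequality, the right side tends to zero in probability, uniformly over $|\psi|\le1$. The characteristic function $\chi$ of $X-\mathbf a\cdot\bq$ therefore satisfies $\chi'(y)+\varsigma^2y\chi(y)=o(1)$. Hence $\chi(y)-e^{-\varsigma^2y^2/2}\to0$. This is the Gaussian law found in Lemma~\ref{le:free}, and $X$ was an arbitrary linear combination.
\end{proof}

\section{Results}
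\subsection{Full-record forecast-error growth}
\begin{theorem}\label{th:main}
Let $v$ belong to class \textup{(G)} or \textup{(C)}, and let $s$ be zero or have period $P$. For the stride-$P$ protocol in the limit \eqref{eq:limit}, $\ln\GM(h)$ converges in mean square to
\begin{equation}\label{eq:main}
g^R(h)=\E\ln\Big|u'_h-\frac1k\sum_{j=1}^kY^{(j)}(h)\Big| .
\end{equation}
Here, given $u'$, the vectors $Y^{(1)},\dots,Y^{(k)}$ are independent with law $\Pi_\theta$, and $\theta$ solves \eqref{eq:theta}.

In class \textup{(G)}, equation \eqref{eq:theta} reads
\begin{equation}\label{eq:RG}
R=\frac1{4\pi}\int_{-\pi}^{\pi}\Big[\ln\Big(1+\frac{S}{\theta}\Big)-\frac{\theta S}{(\theta+S)^2}\Big]d\omega .
\end{equation}
In that class $\GM(h)^2\to V(h)/(2e^{\gamma_{\mathrm E}})$ in probability, where $\gamma_{\mathrm E}$ is Euler's constant and
\begin{equation}\label{eq:V}
V(h)=\Big(1+\frac1k\Big)(\gamma_0+\sigma^2-\mathbf c_h\cdot\mathbf a_h)-\theta|\mathbf a_h|^2,
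\end{equation}
with $\mathbf c_h=(\gamma_{h+id})_{i\ge0}$ and $\mathbf a_h=(\Gamma+(\sigma^2+\theta)I)^{-1}\mathbf c_h$.
\end{theorem}

\begin{proof}
The wave cancels, so take $s=0$.

\emph{Step 1: decoupling.} Replace $v_t$ by its conditional mean given $\xi_{t-m^2},\dots,\xi_{t+m^2}$. The root mean square change is at most $C\varrho^{m^2}$. Gaussian laws with covariance $\sigma^2I$ and means $a,a'$ are within $|a-a'|/\sigma$ in total variation. The replacement therefore changes the joint law of any $e^{O(m)}$ samples of $u$ by at most $e^{-cm^2}$. After the replacement, and for large $m$, families of pairs $(\bu_t,Y_t)$ more than $3m^2$ apart are independent.

Choose two test times independently and uniformly. Outside an event of probability $O(m^2/N)$, they are more than $3m^2$ from each other and from the training times. Up to an exponentially small error, their histories and continuations may thus be taken from two independent copies of $u$, both independent of the training record.

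\emph{Step 2: the nearest analogues.} We use the following form of \cite[Theorem~2]{agg}. Suppose each indicator $I_\alpha$ in a finite family is independent of the family outside a neighbourhood $\mathcal N_\alpha\ni\alpha$. Put
\[
\Sigma_1=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\E I_\alpha\,\E I_{\alpha'},\qquad
\Sigma_2=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\E I_\alpha I_{\alpha'} .
\]
Then $(I_\alpha)$ is within $4(\Sigma_1+\Sigma_2)$ in total variation of independent Poisson variables with the same means.

Condition on the two copies, and partition $[0,L]\times\mathbb R^{h_*}$ into finitely many rectangles. Index the indicators by a query, a time $t$ in its library, and a rectangle; the indicator records whether $(U_t,Y_t)$ lies in that rectangle. Let neighbourhoods consist of all indices whose times are within $3m^2$. We may use the independence of the modified record and the probabilities of the original one, since errors of size $e^{-cm^2}$ remain negligible after summation. Then $\Sigma_1\le Cm^2L^2/n$. By Lemma~\ref{le:iso}, the mean of $\Sigma_2$ over good queries is at most $Cnm^2e^{-(R+c)m}$. Both bounds are exponentially small, uniformly for $L\le m$.

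By Lemma~\ref{le:edge}, the expected count in $(L_1,L_2]\times A$ tends to $(L_2-L_1)\Pi_\theta(A)$. Rectangles are continuity sets because the noise gives $\Pi_\theta$ a density. For each query, the points $(U_t,Y_t)$ therefore converge to a Poisson process of intensity $dU\otimes\Pi_\theta$, and the two processes are conditionally independent.

The $k$ points of lowest level in such a process carry independent marks with law $\Pi_\theta$. The levels of the $k$ nearest analogues lie in $[1/m,m]$ with probability tending to one. Their squared distances are then $m(D+o(1))$, so $w_j\to1/k$. The two test errors consequently converge jointly in law to independent copies of the variable inside \eqref{eq:main}.

\emph{Step 3: integrability.} The noise $\varepsilon_{t+h}$ at a test target is independent of $v$ and of the forecast. Hence
\begin{equation}\label{eq:small}
\Pp(|e_t(h)|\le\eta)\le\eta/\sigma .
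\end{equation}
For the upper tail at a random test time, let $1\le K\le m$ and $L=K^{1/2}$. The query is bad with probability at most $Cm^{-1/2}$. By Step~2, a good query with fewer than $k$ hits has probability at most $C/L$. By Lemma~\ref{le:edge}, the expected number of hits with $|Y_t|>K/2$ is at most $CL/K$. The test target exceeds $K/2$ in modulus with probability at most $C/K$. Thus $\Pp(|e_t(h)|>K)\le CK^{-1/2}$. For $K>m$ the same bound follows from $|e_t(h)|\le2\max|u|$ and the union bound $e^{Cm-cK^2}$.

It follows that $\ln|e_t(h)|$ has bounded fourth moment. Now $\E g_m(h)$ is the expected logarithmic error at one random test time, and $\E g_m(h)^2$ is the expected product at two. By Step~2 they tend to $g^R(h)$ and $g^R(h)^2$, which proves mean-square convergence.

\emph{Step 4: the Gaussian case.} Equation \eqref{eq:phiG} gives
\[
\Lambda(\beta)=-\int_{-\pi}^{\pi}\Big[\tfrac12\ln(1+2\beta S)+\frac{\beta S}{1+2\beta S}\Big]\frac{d\omega}{2\pi},
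\]
and \eqref{eq:RG} follows from \eqref{eq:rate}. Write $q=(q_i)_{i\ge0}$ and $\varsigma_h^2=\gamma_0+\sigma^2-\mathbf c_h\cdot\mathbf a_h$. The variables $Y^{(j)}(h)-\mathbf a_h\cdot q$ are centred Gaussians of variance $\varsigma_h^2$, independent of each other and of $u'$. Since $(\Gamma+\sigma^2I)\mathbf a_h=\mathbf c_h-\theta\mathbf a_h$, the variance of $u'_h-\mathbf a_h\cdot q$ is $\varsigma_h^2-\theta|\mathbf a_h|^2$. The limiting error is therefore a centred Gaussian of variance $V(h)$. Finally, $\E\ln|Z|=-(\gamma_{\mathrm E}+\ln2)/2$ for a standard Gaussian $Z$.
\end{proof}

As $R\to\infty$, $\theta\to0$ and \eqref{eq:V} recovers the factor $1+1/k$ of \cite{cover}. As $R\to0$, the profile \eqref{eq:V} becomes flat whatever the spectrum.

\subsection{Effect of a passive wave}
We now apply the original stride-1 protocol to a record containing a wave of period $P$. Let
\[
\Delta_m=\min\{|\mathbf s_t-\mathbf s_{t'}|:\ t\not\equiv t'\ (\mathrm{mod}\ P)\}
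\]
measure how well a history distinguishes the phases of the wave.

\begin{theorem}\label{th:wave}
Suppose that $m^{-1}\ln N\to R_0<\infty$, $m^{-1}\ln P\to p<R_0$, and $\max|s|\le e^{Cm}$. In either class there is a finite $c_*$, depending only on the law of $u$ and on $d,R_0,p$, with the following property. If $\liminf\Delta_m^2/m>c_*$, then the stride-1 profile converges in probability to $g^{R_0-p}$. In class \textup{(G)} one may take
\[
c_*=\frac{2p\,(\theta+\max S)^2}{\theta},\qquad \theta=\theta(R_0-p).
\]
\end{theorem}

\begin{proof}
At a random test time, the stride-1 and stride-$P$ errors coincide unless a history of a different phase is among the $k$ nearest. We show that this has probability $o(m^{-2})$. By \eqref{eq:small} and the bound on $s$, both logarithmic errors have second moment $O(m^2)$. The Cauchy--Schwarz inequality and Theorem~\ref{th:main}, with $R=R_0-p$, then complete the proof.

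In class (C), a union bound shows that all histories satisfy $|\bu_t|\le C_1\sqrt m$ with probability at least $1-e^{-m}$. Same-phase distances are then at most $2C_1\sqrt m$, and all others are at least $\Delta_m-2C_1\sqrt m$. So $c_*=16C_1^2$ suffices.

In class (G), decouple the query as in Step~1 and take $L=m$. Since $m\Phi_m$ is a Gaussian quadratic form with bounded matrix, the eighth central moment of $\Phi_m$ is $O(m^{-4})$. A bad query thus has probability $O(m^{-11/4})$. By Step~2, a good query with fewer than $k$ same-phase hits has exponentially small probability.

A history of another phase lies at distance $|\bu_{t'}+\boldsymbol\delta-\bq|$, where $|\boldsymbol\delta|\ge\Delta_m$. Put $M=(\Gamma_m+(\sigma^2+\theta)I)^{-1}$. For a good query, Chernoff's bound and Gaussian integration give
\[
\Pp_q(|\bu_{t'}+\boldsymbol\delta-\bq|^2\le mr)
\le e^{-mR+o(m)}\exp\big(\boldsymbol\delta\cdot M\bq-\tfrac12\boldsymbol\delta\cdot M\boldsymbol\delta\big).
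\]
The covariance of $\bq$ is $M^{-1}-\theta I$, so the last factor has mean $\exp(-\theta|M\boldsymbol\delta|^2/2)$. Summing over at most $N$ histories gives the bound
\[
\exp\Big(mp+o(m)-\frac{\theta\Delta_m^2}{2(\theta+\max S)^2}\Big),
\]
which is exponentially small.
\end{proof}

Once the phases are separated, the amplitude and shape of the wave have no further influence. Each cycle supplies one usable analogue, and the library shrinks from $N$ to $N/P$.

For a fixed wave and Gaussian turbulence, $p=c_*=0$. The hypothesis then holds whenever different phases give different sequences $(s_{t-id})_{i\ge0}$, for example for any non-zero sinusoid of least period $P$ with $P\nmid2d$. Such a wave leaves the limiting profile unchanged, so a predictable component does not by itself lower the limiting slope. In the flume, however, $m^{-1}\ln P$ is 0.15--0.18 while $m^{-1}\ln N$ is 0.29. The relevant case there is $p>0$.

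\subsection{Ordering and robustness to analysis parameters}
Consider exponentially correlated Gaussian turbulence, $\gamma_j=\gamma_0\phi^{|j|}$ with $0<\phi<1$ and $\gamma_0>0$. This is a stable linear system driven by noise, whose Lyapunov exponent $(\ln\phi)/\Delta t$ is negative.

\begin{corollary}\label{cor:ou}
For this model,
\begin{equation}\label{eq:ou}
g^R(h)=\mathrm{const}+\tfrac12\ln(1-B\phi^{2h}),\qquad
B=\frac{\mathbf c_0\cdot\mathbf a_0+\frac{k}{k+1}\theta|\mathbf a_0|^2}{\gamma_0+\sigma^2}\in(0,1).
\end{equation}
For all $d,k,\phi,\gamma_0,\sigma$, the following hold.
\begin{enumerate}
\item The limiting slope is positive, strictly increasing in $R$, and decreasing in $\ell$.
\item Suppose records of equal length carry passive waves that satisfy Theorem~\ref{th:wave} with distinct exponents $p>0$. For a common $\ell$, the no-wave record has the largest limiting slope, and the others follow in order of decreasing frequency.
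\item Under the hypotheses of either theorem, whatever the values of $R$, $k$, $d$, and $\sigma$,
\begin{equation}\label{eq:inv}
\frac{\GM(3)^2-\GM(2)^2}{\GM(2)^2-\GM(1)^2}\longrightarrow\phi^2\quad\text{in probability}.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\mathbf c_h=\phi^h\mathbf c_0$, so \eqref{eq:V} gives \eqref{eq:ou}. The inequality $(y+\theta)^{-1}+\theta(y+\theta)^{-2}\le y^{-1}$ bounds the numerator of $B$ by $\mathbf c_0\cdot(\Gamma+\sigma^2I)^{-1}\mathbf c_0\le\gamma_0$. With $M=(\Gamma+(\sigma^2+\theta)I)^{-1}$,
\[
\frac{dB}{d\theta}=-\frac{|\mathbf a_0|^2+2k\theta\,\mathbf a_0\cdot M\mathbf a_0}{(k+1)(\gamma_0+\sigma^2)}<0,
\]
so $B$ increases strictly with $R$. Each increment $g^R(h+1)-g^R(h)$ is positive, increasing in $B$, and decreasing in $h$. The weights in \eqref{eq:slope} are positive, sum to one, and shift towards larger $h$ as $\ell$ grows. This proves the first claim, and Theorem~\ref{th:wave} gives the second. The third holds because the limit of $\GM(h)^2$ is a non-constant affine function of $\phi^{2h}$.
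\end{proof}

The second claim is the ranking 0~Hz $>$ 1~Hz $>$ 0.67~Hz $>$ 0.5~Hz. It is non-monotonic in frequency but monotonic in the number of usable analogues. The dependence on library size also occurs at finite $m$ and $n$, as the following idealised case shows.

\begin{proposition}\label{pr:finite}
Fix $m\ge2$, $k$, $d$, $\ell$, $\phi$, and library sizes $k\le n_1<n_2$. Suppose the query and the library histories, each with its continuation, are independent draws from the exponentially correlated model. If $\gamma_0/\sigma^2$ is small enough, then $\E\lFEG$ is strictly larger for $n_2$ than for $n_1$.
\end{proposition}

\begin{proof}
Scale so that $\sigma=1$, and let $\mathbf f=(\phi^{id})_{i<m}$. The regression of $u_h$ on $\bu_0$ has coefficient $\boldsymbol\alpha_h=\gamma_0\phi^h\mathbf f+O(\gamma_0^2)$ and residual variance $\tau_h^2=1+\gamma_0-\gamma_0^2\phi^{2h}|\mathbf f|^2+O(\gamma_0^3)$. Given all the histories, the error has the law of
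\[
\sqrt{1+|w|^2}\,(\boldsymbol\alpha_h\cdot\mathbf T+\tau_hZ),\qquad
\mathbf T=\frac{\sum_jw_j(\bq-\bu_{t_j})}{\sqrt{1+|w|^2}},
\]
where $Z$ is standard Gaussian. We have $\E\ln|a+Z|=\E\ln|Z|+a^2/2+O(a^4)$ uniformly in $a$. The vector $\mathbf T$ has bounded moments and is isotropic at $\gamma_0=0$. Hence
\[
\E\ln|e(h)|=A_n-\tfrac12\gamma_0^2\phi^{2h}|\mathbf f|^2(1-M_n)+o(\gamma_0^2),
\]
where $A_n$ does not depend on $h$, and $M_n=\E|\mathbf T|^2/m$ is evaluated at $\gamma_0=0$. It remains to show that $M_n$ decreases strictly.

Given $\bq$ and the neighbour distances $r_1,\dots,r_k$, the unit vectors $\mathbf e_j=(\bq-\bu_{t_j})/r_j$ are independent, with densities proportional to $e^{r_j\bq\cdot\mathbf e}$ on the sphere. Their means are $\zeta(r_j)\bq/|\bq|$. The function $\zeta$ is non-negative and increasing, being proportional to the derivative of an even convex log-moment generating function. Therefore
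\[
\E(|\mathbf T|^2\mid\bq,r_1,\dots,r_k)
=\frac{k+\sum_{i\ne j}\zeta(r_i)\zeta(r_j)}{(\sum_jr_j^{-1})^2+\sum_jr_j^{-2}} .
\]
This expression does not involve $n$ and increases strictly in each $r_j$. Adding a library history never increases an ordered distance, and it decreases one with positive probability.
\end{proof}

\subsection{Comparison with the flume values}
For the exponential model the quantities in \eqref{eq:RG} and \eqref{eq:ou} are elementary. Put $\alpha=\phi^d$ and $\nu=\sigma^2+\theta$. The steady Kalman innovation variance $\Omega(\nu)$ is the larger root of
\[
\Omega^2-[\gamma_0(1-\alpha^2)+\nu(1+\alpha^2)]\,\Omega+\alpha^2\nu^2=0 .
\]
The filtered variance is $\nu-\nu^2/\Omega$, and $\ln\Omega$ is the mean of $\ln(S+\theta)$ over $\omega$. With primes denoting $d/d\nu$, it follows that
\[
R=\tfrac12\Big[\ln\frac\Omega\theta-\theta(\ln\Omega)'-\theta^2(\ln\Omega)''\Big],\qquad
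\mathbf c_0\cdot\mathbf a_0=\gamma_0-\nu+\frac{\nu^2}\Omega,\qquad
|\mathbf a_0|^2=-(\mathbf c_0\cdot\mathbf a_0)' .
\]

Table~\ref{tab} evaluates these formulas at $m=30$, $k=3$, $d=15$, $\Delta t=0.01$~s, and $N=0.6\,(12000-450)=6930$. It treats 0.67~Hz as $2/3$~Hz and uses the fit lengths reported in \cite{source}. The two free parameters are $\alpha=1/4$, a correlation time of 0.11~s, and $\gamma_0/\sigma^2=10.5$. They were chosen to match the slope and the early-fit coefficient of determination of the no-wave record; the model gives $\RFEG=0.970$ against the reported 0.972. Nothing is fitted to the forced records.

\begin{table}[H]
\centering
\caption{The limit formula for identical turbulence and a passive wave, with $\gamma_0+\sigma^2=1$. Slopes are in s$^{-1}$.}
\label{tab}
\begin{tabular}{lrrrrrrr}
\toprule
Condition & $P$ & $R$ & $\theta$ & $B$ & $\ell$ & Formula & Measured \cite{source}\\
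\midrule
0 Hz    & 1   & 0.295 & 0.750 & 0.634 & 5 & 5.7 & 5.68\\
1 Hz    & 100 & 0.141 & 1.448 & 0.500 & 5 & 3.9 & 4.11\\
0.67 Hz & 150 & 0.128 & 1.568 & 0.482 & 5 & 3.7 & 3.39\\
0.5 Hz  & 200 & 0.118 & 1.665 & 0.468 & 9 & 2.4 & 0.85\\
\bottomrule
\end{tabular}
\end{table}

The formula gives the full ranking and is within about 10\% of the measurements at 1 and 0.67~Hz. It exceeds the 0.5-Hz measurement by a factor of almost three. It also fails to reproduce the weaker linearity at 1~Hz, where it gives $\RFEG=0.98$ against the reported 0.90. The comparison is illustrative, because we have no error bound at $m=30$.

\subsection{Phase-matched comparison of records}
The confounding disappears if the forced record \emph{and the no-wave record} are both analysed with stride $P$. Restricting analogues to one phase resembles the seasonal restriction used in meteorology \cite{lorenz}. Applying the same restriction to the reference record equalises the libraries.

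Take two independent records whose waves have a common period $P$; either wave may be zero. Cut each record into $J$ segments, all of one length, separated by gaps of $G$ samples. Compute the stride-$P$ slope of each segment, and apply the usual level-$\alpha$ permutation test to the absolute difference of the two mean slopes. Let $\beta_{\mathrm{mix}}(G)$ denote the absolute regularity coefficient of $u$. This is the total variation distance from independence of its past and future across such a gap.

\begin{proposition}\label{pr:test}
If $u$ has the same stationary law in both records, the test rejects with probability at most $\alpha+2(J-1)\beta_{\mathrm{mix}}(G)$. This holds for every $m$, segment length, and pair of waves, and it does not require class \textup{(G)} or \textup{(C)}. If instead the records belong to these classes and have different limiting slopes, and $2/\binom{2J}{J}\le\alpha$, the rejection probability tends to one when the segments satisfy \eqref{eq:limit}.
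\end{proposition}

\begin{proof}
The waves cancel from \eqref{eq:err}, so all $2J$ slopes are the same function of a segment of $u$. Making the segments independent, one gap at a time, changes their joint law by at most $2(J-1)\beta_{\mathrm{mix}}(G)$. The slopes are then exchangeable, and the permutation test has level $\alpha$. Under the alternative, Theorem~\ref{th:main} makes the two groups converge to different constants. With probability tending to one, only the observed split and its mirror image maximise the statistic.
\end{proof}

Four segments per record suffice for $\alpha=0.05$.

\section{Discussion}
In the long-history regime, the KNN--GMAE profile measures the error of a filter whose assumed noise level is set by the library size. The slope is thus a joint property of the flow and of the analysis. It is positive even for a stable linear system. The same formula shows that poorer analogues can lower a fitted rate without any intermittency. This provides a Gaussian baseline for trends of the kind reported in \cite{granero}, although that study uses a different error statistic and smaller dimensions.

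The results narrow the conclusion that can be drawn from \cite{source}. A passive wave produces the same ranking for every $k$ and $d$, so neither the ranking nor its stability across nearby settings establishes reorganisation. They do not show that the flume turbulence was unchanged. The size of the 0.5-Hz reduction and the curvature at 1~Hz are the features that the illustrative model leaves unexplained.

Three checks need only the existing records. The neighbour time lags modulo $P$ would show how strongly the analogues are phase locked. Proposition~\ref{pr:test} would compare each forced record with a reference of equal library size. The ratio \eqref{eq:inv}, together with its analogues at later horizons, would test the exponential model and estimate its correlation time.

Several limitations remain. First, Theorems~\ref{th:main} and~\ref{th:wave} are asymptotic. At $m=30$, consecutive histories may still be selected together, and Proposition~\ref{pr:finite} covers only independent histories and weak signals. Second, a positive $p$ represents the experimental value of $m^{-1}\ln P$ by a period that grows with $m$. The phase-separation condition cannot be checked from the published normalised spectra, and locking in the flume may be partial. Third, the limit law assumes white Gaussian noise and stationary turbulence in class (G) or (C); it is not derived from the Navier--Stokes equations. Finally, exact cancellation requires a stable period that is a whole number of samples. A rejection in Proposition~\ref{pr:test} concerns the law of $u$, so it could also reflect a change in instrument noise.

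\section{Conclusions}
We have obtained the exact limit of the KNN--GMAE profile for long histories from a single noisy record, for Gaussian signals and for a class of chaotic signals. The nearest analogues behave as independent posterior draws under an inflated noise variance, and the inflation is fixed by the logarithm of the library size per embedding coordinate.

A strong passive wave enters this limit only through the number of cycles in the training record. That mechanism is sufficient to produce the frequency ranking observed in the flume. Analysing forced and unforced records with one common stride removes it exactly and allows a change in the fluctuations to be tested without repeated runs.

\section*{Data and Code Availability}
No experiments or simulations were performed, and the flume records were not reanalysed. Measured values are quoted from \cite{source}. The model entries in Table~\ref{tab} are direct evaluations of the stated formulas.

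\end{document}
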